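\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title[Induced distance on spheres in tight contact manifolds]{A short proof of the finiteness of the induced distance on spheres in tight contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barilari, Boscain and Cannarsa proved that a $C^2$ sphere with isolated characteristic points, embedded in a tight coorientable 3D contact sub-Riemannian manifold, has finite induced distance. We give a short proof, which uses neither the classification of characteristic points nor the structure theory of flows on surfaces. It consists in bounding the lengths of all the leaves of the characteristic foliation by one constant, and it shows in addition that the diameter is finite. In an appendix we remove the hypothesis on the characteristic points.
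\end{abstract}

\maketitle

\noindent{\small\textbf{Keywords:} sub-Riemannian geometry, tight contact structure, characteristic foliation, length space, closing lemma.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a smooth connected 3-manifold with a contact distribution $D$ and a metric $g$ on $D$, and let $d_{sR}$ be the associated sub-Riemannian distance. A surface $S\subset M$ inherits a length structure from $(M,d_{sR})$. Its \emph{induced distance} is
\[
d_S(x,y)=\inf\{L_{sR}(\gamma)\mid \gamma:[0,1]\to S \text{ continuous},\ \gamma(0)=x,\ \gamma(1)=y\},
\]
where $L_{sR}(\gamma)$ is the supremum of $\sum_i d_{sR}(\gamma(t_i),\gamma(t_{i+1}))$ over the partitions of $[0,1]$.

Unlike its Riemannian counterpart, $d_S$ may take the value $+\infty$ on a connected surface. Indeed, a curve of finite length is, up to parametrisation, \emph{horizontal}, i.e., tangent to $D$, and $S$ contains few such curves. Away from the set
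\[
\Sigma(S)=\{p\in S\mid T_pS=D_p\}
\]
of \emph{characteristic points}, they must follow the line field $TS\cap D$, whose integral curves are the leaves of the \emph{characteristic foliation}. One can thus change leaf only at a characteristic point, and the finiteness of $d_S$ is a question about the global dynamics of this foliation.

\subsection{Main results}
The purpose of this paper is to give a simple proof of the following theorem. The finiteness of $d_S$ is due to Barilari, Boscain and Cannarsa \cite[Thm.~1.4]{BBC}; its boundedness is a by-product of our argument.

\begin{theorem}\label{thm:main}
Let $(M,D,g)$ be a 3D contact sub-Riemannian manifold with $D$ tight and coorientable. Let $S\subset M$ be an embedded $C^2$ surface, homeomorphic to a sphere, whose characteristic points are isolated. Then $d_S$ is finite. Moreover, it is bounded on $S\times S$.
\end{theorem}

The leaves are the non-constant trajectories of a $C^1$ \emph{characteristic vector field} $X$, whose definition is recalled in Section~\ref{sec:prelim} together with that of tightness. The theorem follows from three statements about these trajectories. The first is local, and it holds whether or not the point is degenerate.

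\begin{proposition}\label{prop:local}
Every characteristic point of a $C^2$ surface has an open neighbourhood $U$ such that the arcs of trajectories contained in $U$ have uniformly bounded length.
\end{proposition}

The second is a global criterion. By a \emph{section without return} we mean an open $C^1$ arc $T\subset S$, transverse to $X$, such that for each trajectory $\gamma:\R\to S$ there is at most one time $t$ with $\gamma(t)\in T$.

\begin{proposition}\label{prop:global}
Let $S$ be a compact connected $C^2$ surface with a global characteristic vector field and with isolated characteristic points. If every non-characteristic point lies on a section without return, then $d_S$ is bounded.
\end{proposition}

Tightness and the topology of the sphere enter only in the third statement.

\begin{proposition}\label{prop:sphere}
On a $C^2$ sphere embedded in a tight coorientable contact 3-manifold, every non-characteristic point lies on a section without return.
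\end{proposition}

\subsection*{Previous literature}
To our knowledge, the only earlier proof of the finiteness in Theorem~\ref{thm:main} is that of \cite{BBC}. There, a leaf converging to a characteristic point is shown to have finite length by means of stable and center manifolds. The sphere is then decomposed into the cells of the flow, whose boundaries are analysed through the topological classification of characteristic points and of their sectors. Finally, recurrent leaves, periodic leaves and sided contours are excluded one class at a time; the contours are treated vertex by vertex, with the help of Giroux's neighbourhood theorem. Bellini and Boscain \cite{BB}, in their study of surfaces of positive genus, give a short connectedness argument for Morse--Smale foliations without closed leaves. That case has no degenerate points and no saddle connections.

The simplification here comes from proving a \emph{uniform} bound on the length of the leaves. With such a bound, $S$ is a finite union of closed sets of finite $d_S$-diameter, and it is no longer necessary to know how the leaves are arranged. Besides basic facts on ordinary differential equations, the proof of Theorem~\ref{thm:main} uses only the theorems of Darboux, Chow--Rashevskii, Arzel\`a--Ascoli and Jordan--Schoenflies, and the smoothing of $C^2$ embeddings. In particular, it uses no invariant manifolds and no Poincar\'e--Bendixson theory.

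The individual devices have precedents. Perturbing a surface until a closed leaf contradicts tightness is standard in contact topology (see \cite{Gi,El,Ge}), and it is the idea of \cite[Lem.~6.3]{BBC}. We apply it once, to a first return, as in the elementary $C^0$ closing lemma of dynamical systems. Proposition~\ref{prop:local} rests on Lyapunov's quadratic forms and on invariant cones, both applied to the velocity of a trajectory; for another cone argument at degenerate characteristic points see \cite[Sec.~2.2]{SS}. Center manifolds, which we need only in Appendix~\ref{app:nonisolated}, appear as horizontal curves through degenerate points in \cite{BBC,BBP}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the definitions. Propositions~\ref{prop:local}, \ref{prop:global} and~\ref{prop:sphere} are proved in Sections~\ref{sec:local}, \ref{sec:global} and~\ref{sec:sphere}, which completes the proof of Theorem~\ref{thm:main}. The appendices are complements and are not used in that proof. Appendix~\ref{app:nonisolated} extends the theorem to arbitrary characteristic sets, and Appendix~\ref{app:K} derives in a few lines the other theorem of \cite{BBC}, on the curvature at a characteristic point.

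\section{Preliminaries}\label{sec:prelim}

Throughout, $D=\ker\omega$ for a smooth 1-form $\omega$ with $\omega\wedge d\omega\neq0$, and $S$ is an embedded $C^2$ surface. The length of a horizontal curve is $\int|\dot\gamma|_g\,dt$, and $d_{sR}$ is the infimum of such lengths. By the Chow--Rashevskii theorem, $d_{sR}$ is a distance inducing the topology of $M$; see \cite[Ch.~3]{ABB}.

Given a $C^1$ area form $\Omega$ on $S$, the equation
\begin{equation}\label{eq:X}
\iota_X\Omega=\omega|_S
\end{equation}
defines a $C^1$ vector field $X$, called a \emph{characteristic vector field}. It always exists locally, and it exists globally if $S$ is orientable. It vanishes exactly on $\Sigma(S)$ and spans $TS\cap D$ elsewhere. At a zero $p$, differentiating \eqref{eq:X} gives $(\tr DX(p))\,\Omega_p=d\omega|_{D_p}$. Hence, by the contact condition,
\begin{equation}\label{eq:trace}
\tr DX(p)\neq0\qquad\text{for all }p\in\Sigma(S).
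\end{equation}
We write $e^{tX}$ for the flow of $X$, and we call \emph{trajectories} the curves $t\mapsto e^{tX}(x)$.

As in \cite{BBC}, the distribution is \emph{tight} if there is no \emph{overtwisted disk}, that is, no smoothly embedded disk with horizontal boundary along which $D$ makes no twist relative to the disk; see \cite[Sec.~4.5--4.6]{Ge} for the equivalent definitions. If $D$ is transverse to the disk along the boundary, then there is no twist. We use tightness only in this form:
\begin{equation}\label{eq:tight}
\parbox{0.82\textwidth}{\emph{no smoothly embedded disk has a horizontal boundary free of characteristic points.}}
\end{equation}

\section{Local study: length near a characteristic point}\label{sec:local}

In this section we prove Proposition~\ref{prop:local}. We show that, near a characteristic point, either the speed of a trajectory varies exponentially, or the trajectory consists of at most two Lipschitz graphs.

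\begin{proof}[Proof of Proposition~\ref{prop:local}]
Take coordinates $u=(u_1,u_2)$ centred at the characteristic point, and set $A=DX(0)$. By \eqref{eq:trace}, replacing $X$ with $-X$ if necessary, we may assume that $\tr A>0$. The set $U$ will be a small ball around $0$. Since $g$ extends to a Riemannian metric, it suffices to bound lengths in some norm of $\R^2$. The velocity $v=X(\gamma)$ of a non-constant arc of trajectory $\gamma$ in $U$ never vanishes, and it satisfies
\begin{equation}\label{eq:v}
\dot v=DX(\gamma)\,v .
\end{equation}

First, suppose that $\det A>0$. Consider the inner product
\[
\langle w,w'\rangle=Aw\cdot Aw'+(\det A)\,w\cdot w',
\]
with norm $\|\cdot\|$. Since $A^2+(\det A)I=(\tr A)A$, we have $\langle Aw,w\rangle=(\tr A)|Aw|^2>0$ for $w\neq0$. Thus, if $U$ is small, there is $c>0$ such that $\langle DX(u)w,w\rangle\geq c\|w\|^2$ for all $u\in U$ and $w\in\R^2$. Now \eqref{eq:v} gives $\frac{d}{dt}\|v\|\geq c\|v\|$, whence
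\[
\int\|v\|\,dt\leq \frac1c\,\sup_U\|X\| .
\]

Next, suppose that $\det A\leq0$. After a linear change of coordinates, $A=\diag(\lambda,\mu)$ with $\lambda\leq0<\mu$. Choose $U$ so that $|DX-A|\leq(\mu-\lambda)/4$ on $U$, in operator norm, and set $Q=v_2^2-v_1^2$. At a time when $Q=0$ we have $v_1^2=v_2^2=|v|^2/2$, and \eqref{eq:v} gives
\begin{equation}\label{eq:cone}
\dot Q\ \geq\ 2(\mu v_2^2-\lambda v_1^2)-\frac{\mu-\lambda}{2}|v|^2\ =\ \frac{\mu-\lambda}{2}|v|^2\ >\ 0 .
\end{equation}
Therefore $Q$ vanishes at most once. The arc splits into at most two pieces, on each of which $|v|\leq\sqrt2\,|v_i|$ for a fixed index $i$. On such a piece $u_i$ is monotone, so the piece has length at most $\sqrt2\diam U$.
\end{proof}

\section{Global study: from leaves to distances}\label{sec:global}

In this section we prove Proposition~\ref{prop:global}. For $p\in S$ and $L>0$, let $F(p,L)$ be the set of endpoints of the $L$-Lipschitz curves $[0,1]\to(S,d_{sR})$ starting at $p$.

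\begin{lemma}\label{lem:cover}
If a compact connected surface $S$ is covered by $F(p_1,L),\dots,F(p_n,L)$, then $d_S\leq 2nL$.
\end{lemma}

\begin{proof}
Each $F(p_i,L)$ has $d_S$-diameter at most $2L$, and it is closed in $S$ by the Arzel\`a--Ascoli theorem. As $S$ is connected, these sets cannot be divided into two non-empty families with disjoint unions. Hence any two points are linked by a chain of at most $n$ of the sets, each meeting the next.
\end{proof}

To a section without return $T$ we associate the \emph{box}
\[
B_T=\{e^{tX}(x)\mid x\in T,\ |t|<1\},
\]
which is open by transversality. The set of times that a trajectory spends in $B_T$ is either empty or an interval of length $2$.

\begin{proof}[Proof of Proposition~\ref{prop:global}]
The set $\Sigma(S)$ is compact and discrete, say $\Sigma(S)=\{p_1,\dots,p_n\}$. Choose pairwise disjoint neighbourhoods $U_i$ of the $p_i$ as in Proposition~\ref{prop:local}, with a common length bound $C$. Cover the compact set $S\setminus\bigcup_iU_i$ with finitely many boxes, say $m$ of them.

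Let $\gamma:\R\to S$ be a trajectory. Removing from $\R$ the times spent in the $m$ boxes leaves at most $m+1$ intervals. Each of them is mapped into $\bigcup_iU_i$, hence into a single $U_i$. Thus the length of $\gamma$ is at most
\begin{equation}\label{eq:L}
L=2m\max_S|X|_g+(m+1)\,C .
\end{equation}

In particular $\gamma(t)$ is Cauchy for $d_{sR}$ as $t\to+\infty$, so it converges in $S$. The limit is fixed by the flow, hence it is one of the $p_i$. Running from $p_i$ back to $\gamma(0)$ at constant speed shows that $\gamma(0)\in F(p_i,L)$. Since $\gamma(0)$ is arbitrary, Lemma~\ref{lem:cover} applies.
\end{proof}

\section{Sections without return on spheres}\label{sec:sphere}

In this section we prove Proposition~\ref{prop:sphere} and deduce Theorem~\ref{thm:main}. Near a non-characteristic point, the surface is the graph of a function $h$, and its leaves solve $z'=h(x,z)$. If a leaf comes back, we close it by changing $h$.

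\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
Fix $q\in S\setminus\Sigma(S)$.

\smallskip\noindent\emph{Step 1: the section.}
Take Darboux coordinates centred at $q$, so that $D=\ker(dz-y\,dx)$. One of the vectors $\partial_x,\partial_y\in D_q$ is transverse to $S$. We may assume that $\partial_y$ is, because the map $(x,y,z)\mapsto(y,-x,z-xy)$ preserves $dz-y\,dx$. Pass to the Darboux coordinates $(x/\eps,\,y/\rho,\,z/(\eps\rho))$, choosing first $\rho$ and then $\eps$ small. The chart then contains the cube $W=[-3,3]^3$, and by the implicit function theorem
\begin{equation}\label{eq:cube}
\parbox{0.82\textwidth}{\emph{each segment $\{x\}\times[-3,3]\times\{z\}$ of $W$ meets $S$ exactly once, transversally, at a point with $|y|<1$.}}
\end{equation}
Thus $S\cap W$ is a graph $y=h(x,z)$ with $|h|<1$. Such a graph has no characteristic points, since $\partial_y\in D$, and its leaves are given by the solutions of
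\begin{equation}\label{eq:ode}
z'(x)=h(x,z(x)).
\end{equation}
So the arc $T=S\cap W\cap\{x=0,\ |z|<1\}$, which contains $q$, is transverse to $X$. Assume by contradiction that a trajectory $\gamma$ meets $T$ at two different times.

\smallskip\noindent\emph{Step 2: we may assume that $S$ is smooth.}
The inclusion of $S$ is a $C^2$ limit of embeddings $j:S\to M$ with smooth image \cite[Ch.~2]{Hi}. For $j$ close to the inclusion, $j(S)$ satisfies the open condition \eqref{eq:cube}, and the field $X_j$ defined by $\iota_{X_j}\Omega=j^*\omega$ is $C^1$-close to $X$. The two crossings of $\{x=0,\ |z|<1\}$ by $\gamma$ are transverse and interior to $W$. They therefore persist for $j(S)$, by continuous dependence of trajectories on a compact time interval. We replace $S$ with $j(S)$ and keep the notation.

\smallskip\noindent\emph{Step 3: the first return.}
For $|s|<1$, let $\zeta_s$ be the solution of \eqref{eq:ode} with $\zeta_s(0)=s$. Since $|h|<1$, it is defined on $[-2,2]$, where $|\zeta_s'|<1$ and $|\zeta_s|<3$. The planar set
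\[
B=\{(x,\zeta_s(x))\mid |x|<2,\ |s|<1\}
\]
is open, and its slices $\{x=\mathrm{const}\}$ are intervals. Let $\widehat B$ be the part of $S\cap W$ lying over $B$. Each visit of a trajectory to $\widehat B$ runs through the whole graph of some $\zeta_s$ and meets $T$ exactly once. Up to changing the sign of $X$, it does so with $x$ increasing.

Consider two consecutive visits of $\gamma$, the first along $\zeta_a$ and the second along $\zeta_b$, where possibly $a=b$. Between them, $\gamma$ describes a compact arc $\sigma\subset S\setminus\widehat B$, from the point over $(2,\zeta_a(2))$ to the point over $(-2,\zeta_b(-2))$. This arc is simple, since otherwise $\gamma$ would be periodic with its whole image in $\sigma$.

\smallskip\noindent\emph{Step 4: closing the leaf.}
Let $\theta:[-2,2]\to[0,1]$ be smooth, equal to $0$ near $-2$ and to $1$ near $2$, with $|\theta'|\leq1/3$. Set
\[
\zeta=(1-\theta)\,\zeta_b+\theta\,\zeta_a .
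\]
The graph of $\zeta$ over $(-2,2)$ lies in $B$, and $|\zeta'|<1+6/3=3$. Moreover, $\zeta$ solves \eqref{eq:ode} outside a compact interval $J\subset(-2,2)$. Choose a smooth function $\chi:B\to[0,1]$, with compact support, equal to $1$ on the graph of $\zeta|_J$. Define
\[
\tilde h(x,z)=\big(1-\chi(x,z)\big)\,h(x,z)+\chi(x,z)\,\zeta'(x)
\]
on $B$, and $\tilde h=h$ elsewhere. Then $|\tilde h|<3$, and $\tilde h(x,\zeta(x))=\zeta'(x)$ for all $x\in[-2,2]$.

Since $S$ meets $W$ only in the graph of $h$, replacing that graph with the graph of $\tilde h$ yields a smooth embedded sphere $\tilde S$. It coincides with $S$ near $\sigma$, and it contains the horizontal arc
\[
x\mapsto(x,\zeta'(x),\zeta(x)),\qquad x\in[-2,2].
\]
This arc goes from the end of $\sigma$ to its beginning, meets $\sigma$ nowhere else, and agrees with $\gamma$ near its two endpoints. Together, the two arcs form a smooth simple closed horizontal curve containing no characteristic point of $\tilde S$. By the Jordan--Schoenflies theorem this curve bounds a smooth disk in $\tilde S$, which contradicts \eqref{eq:tight}.
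\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A sphere is compact, connected and orientable, so \eqref{eq:X} defines a global characteristic vector field. By Proposition~\ref{prop:sphere}, the hypotheses of Proposition~\ref{prop:global} hold.
\end{proof}

\appendix

\section{Non-isolated characteristic points}\label{app:nonisolated}

Propositions~\ref{prop:local} and~\ref{prop:sphere} make no assumption on $\Sigma(S)$. With a little more work, the same is true of the theorem.

\begin{theorem}\label{thm:general}
On every $C^2$ sphere embedded in a tight coorientable 3D contact sub-Riemannian manifold, the induced distance is bounded.
\end{theorem}

The next lemma replaces the disjointness of the sets $U_i$ in Section~\ref{sec:global}.

\begin{lemma}\label{lem:exit}
Let $p\in\Sigma(S)$, and let $U$ and the sign of $X$ be chosen as in Section~\ref{sec:local}. There are an open neighbourhood $V$ of $p$ and a compact set $Z\subset S\setminus\Sigma(S)$ such that every arc of trajectory which starts in $V$ and avoids $Z$ stays in $U$.
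\end{lemma}

\begin{proof}
If $p$ is isolated, take a small disk $V$ and $Z=\partial V$. Otherwise $\det A=0$, by the inverse function theorem. Multiplying $X$ by a positive constant, we have $A=\diag(0,1)$ and $|DX-A|\leq1/4$ on $U$. Choose $r>0$ so that the rectangle $R=[-3r,3r]\times[-r,r]$ lies in $U$, and set $V=(-r,r)^2$. For every zero $u^0\in R$ of $X$,
\begin{equation}\label{eq:mvt}
|X(u)-A(u-u^0)|\leq |u-u^0|/4\qquad\text{for all }u\in R.
\end{equation}
Taking $u^0=0$ gives $|X|\geq r-\sqrt{10}\,r/4>0$ on the top and bottom sides of $R$. Let $Z$ be the union of these two sides and of those closed lateral sides of $V$ which contain no zero of $X$.

An arc avoiding $Z$ can leave $V$ only through a lateral side containing a zero $u^0$, at a point $u\neq u^0$. There $A(u-u^0)=u-u^0$ is parallel to the $u_2$-axis, so \eqref{eq:mvt} gives $|v_2|>|v_1|$. By \eqref{eq:cone}, this inequality persists while the arc is in $R$. During that time $u_2$ is monotone and varies by less than $2r$, so $u_1$ also varies by less than $2r$. Hence the arc never reaches $\partial R$.
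\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Given $p\in\Sigma(S)$, take $V$ and $Z$ as in Lemma~\ref{lem:exit}, and use Proposition~\ref{prop:sphere} to cover $Z$ with $m$ boxes. A trajectory is outside these boxes during at most $m+1$ intervals of time. In each of them, once it has met $V$, it stays in $U$. Thus the total length it covers inside $V$ is bounded as in \eqref{eq:L}. Since $S$ is covered by finitely many boxes and sets $V$, the lengths of all trajectories are bounded by one constant $L$. As in Section~\ref{sec:global}, every point of $S$ then belongs to $F(p,L)$ for some $p\in\Sigma(S)$.

We claim that $F(p,1)$ contains a neighbourhood of $p$ in $\Sigma(S)$. This is clear if $p$ is isolated. Otherwise $DX(p)$ has one zero and one non-zero eigenvalue. The center manifold theorem for $C^1$ vector fields \cite{Va} then provides an embedded $C^1$ arc through $p$, to which $X$ is tangent, and which contains all the zeros of $X$ close to $p$. This arc is horizontal: its tangent is spanned by $X$ where $X\neq0$, and it lies in $TS=D$ where $X=0$. The claim follows.

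By compactness, $\Sigma(S)$ is covered by finitely many sets $F(p_i,1)$. The sets $F(p_i,L+1)$ then cover $S$, and we conclude by Lemma~\ref{lem:cover}.
\end{proof}

\section{On the curvature at a characteristic point}\label{app:K}

Let $p$ be a characteristic point of a $C^2$ surface $S$, and let $X_0$ be a smooth vector field transverse to $D$ near $p$. Extend $g$ to the Riemannian metric $g^\eps$ for which $\eps X_0$ is a unit normal to $D$. Let $K_p^\eps$ be the Gaussian curvature of $S$ at $p$ for this metric, defined by the Gauss equation. Let $B^\eps$ be the bilinear form on $D$ given by $[Y,Y']=B^\eps(Y,Y')\,\eps X_0 \bmod D$, whose determinant is taken in an orthonormal basis.

The following is \cite[Thm.~1.1 and Prop.~1.2]{BBC}, where it is obtained from the Levi-Civita connection of $(M,g^\eps)$. It is quicker to work with the metric $g^\eps|_S$, a point of view also taken in \cite{BBP}.

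\begin{proposition}
For every choice of $X_0$ and of the characteristic vector field $X$,
\[
\lim_{\eps\to0}\frac{K^\eps_p}{\det B^\eps_p}=-1+\frac{\det DX(p)}{(\tr DX(p))^2}.
\]
In particular, the limit is finite and does not depend on $X_0$.
\end{proposition}

\begin{proof}
Changing $\omega$ or $\Omega$ multiplies $DX(p)$ by a non-zero scalar, which does not affect the right-hand side. Both sides depend on $S$ only through its 2-jet at $p$. We may therefore assume that $S$ is smooth and that $\omega(X_0)=1$. Then $B^\eps=-\eps^{-1}d\omega|_D$ and $g^\eps=g^0+\eps^{-2}\omega\otimes\omega$, where $g^0$ extends $g$ and has kernel $\R X_0$.

Since $T_pS=D_p$, the form $g^0|_S$ is a Riemannian metric near $p$. Let $K^0_p$ be its curvature at $p$, take normal coordinates $(u,v)$ for it, and write $\omega|_S=a\,du+b\,dv$. With $\Omega=du\wedge dv$ we get $X=b\,\partial_u-a\,\partial_v$, so that at $p$
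\[
\tr DX=b_u-a_v,\qquad \det DX=a_ub_v-a_vb_u,\qquad \det B^\eps=\eps^{-2}(\tr DX)^2 .
\]
As $a$ and $b$ vanish at $p$, the coefficients $g_{ij}$ of $g^\eps|_S$ are Euclidean to first order there. Brioschi's formula thus reduces to $K^\eps_p=(g_{12})_{uv}-\frac12(g_{11})_{vv}-\frac12(g_{22})_{uu}$, that is,
\begin{align*}
K^\eps_p&=K^0_p+\eps^{-2}\big(a_ub_v+a_vb_u-a_v^2-b_u^2\big)\\
&=K^0_p+\eps^{-2}\big(\det DX(p)-(\tr DX(p))^2\big).
\end{align*}
Dividing by $\det B^\eps_p$, which is non-zero by \eqref{eq:trace}, gives the result.
\end{proof}

\end{document}
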